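# Downlink MIMO HetNets: Short Proofs of the Ordering Results and the Coverage Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhillon, Kountouris and Andrews proved two central theorems on multi-antenna heterogeneous cellular networks (HetNets): an ordering of coverage probabilities for general base station (BS) locations, and an upper bound on coverage for Poisson locations. We give a short proof of each. The ordering, and its versions for rate and for the number of covering BSs, follow from one comparison of partial sums. The bound is evaluated from the fact that the shares of received power add up to one. This replaces the probability generating functional, the Laplace transform of the interference and Faà di Bruno's formula. It also puts the bound in closed form for every antenna configuration, in both open and closed access.

## I. Introduction

In a multi-antenna HetNet, precoding changes the gains of both the desired link and the interfering links. In the model of Dhillon, Kountouris and Andrews [1], these gains are Gamma distributed. Their shape parameters distinguish space division multiple access (SDMA), single user beamforming (SU-BF) and single-antenna (SISO) transmission. Two questions arise: which configuration gives better coverage, and how large can the coverage be? They are answered by Theorems 1 and 3 of [1], on which the design conclusions of that paper rest. We prove both theorems without using any lemma of [1].

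### A. Related Work

The ordering in [1] is obtained in stages. Gamma variables are coupled through sums of exponentials, ratios of Gamma variables are ordered, the signal-to-interference ratio (SIR) is rewritten in terms of these ratios, and a multivariate comparison lemma is applied. We keep only the first stage. Coupling is a standard method [2], and Bai and Heath [3] also use it to compare antenna patterns.

The Poisson bound in [1] extends the SISO analysis of [4]. Covering BSs are counted by the Mecke formula, and the Laplace transform of the interference is computed from the probability generating functional (PGFL). Its derivatives are then expanded by Faà di Bruno's formula. The result is in closed form only for full SDMA.

Later work gives closed forms when each BS has the same gain as a server and as an interferer. In [5], [6], the mapping theorem shows that the fading law can be replaced by a convenient one. Keeler and Błaszczyszyn [7] identify the shares of received power with a Poisson–Dirichlet process, whose theory [8] can then be applied. Trigui and Affes [9] obtain a ratio of fractional moments, of the same type as our formula (6), from the Laplace transform and Fox H-transforms.

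Two earlier ideas are closest to our proof. Ganti and Haenggi [10] express the tail of the SIR through a fractional moment of the fading-to-interference ratio, and the same moment appears in our first step. Haenggi [11] studies the shares of received power, including the rule that selects a BS with probability equal to its share. Such size-biased selections are classically treated by the Mecke formula [12]. Our second step uses only that the selection probabilities sum to one. We are not aware of an earlier derivation of the coverage bound from this normalization.

### B. Contributions and Outcomes

*Ordering results for coverage and rate.* Section III proves Theorems 1, 2 and 4 of [1] together in a few lines. No ratio distributions or multivariate comparison lemmas are needed.

*Coverage bound without transform calculations.* Section IV proves Theorem 3 of [1] and evaluates its right side. The union bound, the Mecke formula and the Gamma tail formula are used as in [1]. The saving is in the evaluation, which occupies Lemma 4, Appendix B and Corollary 5 of [1]. Here it is the single identity (8), which requires no PGFL, mapping theorem or knowledge of the interference distribution.

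*Closed form for all configurations.* The resulting formula also covers SU-BF and partial SDMA, for which [1] gives a sum of integrals. It reduces the area spectral efficiency (ASE) comparison of [1] to a finite product.

## II. System Model

**Table I. Notation summary**

| Notation | Description |
|---|---|
| $\mathcal K;\ \mathcal B\subseteq\mathcal K$ | Tiers $\{1,\dots,K\}$; accessible tiers ($\mathcal B=\mathcal K$ in open access) |
| $\Phi_k;\ \lambda_k$ | BS locations of tier $k$; their density |
| $P_k;\ \beta_k$ | Per user transmit power; target SIR (both positive) |
| $M_k;\ \Psi_k;\ \Delta_k$ | Antennas; users per resource block; $M_k-\Psi_k+1$ |
| $h_x;\ g_x$ | Gain of BS $x$ as a server; as an interferer |
| $\alpha;\ \delta$ | Path loss exponent, $\alpha>2$; $\delta=2/\alpha$ |
| $\mu_n$ | $\Gamma(n+\delta)/\Gamma(n)$, the $\delta$-th moment of $\Gamma(n,1)$ |

### A. System Setup and BS Location Model

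The user is at the origin. In Section III, the $\Phi_k$ are arbitrary, possibly dependent, point processes in $\mathbb R^2$ that almost surely have no point at the origin. This includes all stationary processes. In Section IV, they are independent homogeneous Poisson point processes (PPPs) with densities $\lambda_k>0$.

### B. Channel Model

A BS $x\in\Phi_k$ has gains $h_x\sim\Gamma(\Delta_k,1)$ and $g_x\sim\Gamma(\Psi_k,1)$. The pairs $(h_x,g_x)$ are independent across BSs and independent of the locations. Put $p_x=P_kg_x\|x\|^{-\alpha}$ and

$$
I=\sum_y p_y,\qquad I_x=\sum_{y\ne x}p_y,\qquad \mathtt{SIR}(x)=\frac{P_kh_x\|x\|^{-\alpha}}{I_x},\tag{1}
$$

where the sums run over all tiers. We use the conventions $1/0=\infty$ and $1/\infty=0$.

Since $\Gamma(n,1)$ is the law of a sum of $n$ independent unit exponentials, we generate the gains as

$$
h_x=\sum_{i=1}^{\Delta_k}U_{x,i},\qquad g_x=\sum_{i=1}^{\Psi_k}V_{x,i},\tag{2}
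$$

where each of $U_x$ and $V_x$ is an i.i.d. sequence of unit exponentials.

**Remark 1 (The two gains of one BS).** Taking $U_x$ and $V_x$ independent gives the independent gains of [1, Sec. V]. Taking $U_x=V_x$ gives $h_x=g_x$ for SISO, as in [1, Sec. II-B]. We allow either choice, or any other joint law, provided the networks being compared use the same one. Appendix A shows that the ordering can fail if the two choices are mixed. The bound of Section IV does not depend on the joint law.

## III. Ordering Results for Coverage and Rate

**Definition 1 (Coverage probability).** The number of covering BSs is

$$
N=\sum_{k\in\mathcal B}\sum_{x\in\Phi_k}\mathbf 1\big(\mathtt{SIR}(x)>\beta_k\big),
$$

and the coverage probability is $\mathtt P_{\mathtt c}=\mathbb P(N\ge1)$.

**Definition 2 (Rate coverage).** Given per user resources $\mathcal O_k>0$ and target rates $T_k$, the rate coverage $\mathtt R_{\mathtt c}$ is the probability that $\mathcal O_k\log_2(1+\mathtt{SIR}(x))>T_k$ for some $k\in\mathcal B$ and $x\in\Phi_k$.

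The following statement combines Theorems 1, 2 and 4 and Corollary 4 of [1].

**Theorem 1 (Ordering).** *Consider two networks that differ only in their shape parameters. Suppose that $\Delta_k\ge\Delta'_k$ for $k\in\mathcal B$ and $\Psi_k\le\Psi'_k$ for $k\in\mathcal K$. Then*

$$
\mathtt P_{\mathtt c}\ge\mathtt P'_{\mathtt c},\qquad \mathtt R_{\mathtt c}\ge\mathtt R'_{\mathtt c},\qquad \mathbb P(N>n)\ge\mathbb P(N'>n)\ \text{ for all }n.
$$

*Proof.* Build both networks from the same locations and the same sequences in (2). The summands are positive, so $h_x\ge h'_x$ at every accessible BS and $g_y\le g'_y$ at every BS. By (1), $\mathtt{SIR}(x)\ge\mathtt{SIR}'(x)$ at all accessible BSs simultaneously. Hence every accessible BS that meets its SIR or rate target in the primed network also meets it in the unprimed one. ∎

The pairs $(\Delta,\Psi)$ for SU-BF, SISO and full SDMA are $(M,1)$, $(1,1)$ and $(1,M)$, so the three techniques are ranked in that order. For fixed $M_k$, serving fewer users raises $\Delta_k$ and lowers $\Psi_k$, so it cannot reduce coverage.

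**Remark 2 (Why ratios are avoided).** Lemma 3 of [1] passes from the ordering of individual variables to the ordering of an increasing function of them. This needs a further assumption, such as independence. For example, if $W$ is uniform on $[0,1]$, then $(W,1-W)$ and $(W,W)$ have the same marginals, but their minima have means $1/4$ and $1/2$. The ratios $g_y/h_x$ to which the lemma is applied share the variable $h_x$ and are dependent. The proof above does not meet this difficulty.

## IV. Coverage Probability and ASE Performance

The tiers are now independent PPPs. Let $(h_k,g_k)$ be a generic pair of tier-$k$ gains, independent of the network. Our only tool from stochastic geometry is the Mecke formula for an independently marked PPP [13, Thms. 4.1 and 5.6]. For every measurable $F\ge0$, it gives

$$
\mathbb E\sum_{x\in\Phi_k}F(x,h_x,g_x,I_x)=\lambda_k\int_{\mathbb R^2}\mathbb E\,F(x,h_k,g_k,I)\,\mathrm dx.\tag{3}
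$$

Almost surely $0<I<\infty$. Indeed, the network is nonempty, the unit disk contains finitely many BSs, and the power from outside the disk has finite mean by (3), since $\alpha>2$.

### A. Upper Bound on Coverage Probability

Let $\mathcal L(s)=\mathbb E[e^{-sI}]$. The bound in [1, Thm. 3] is stated in terms of

$$
\mathcal A_k=\sum_{i=0}^{\Delta_k-1}\frac1{i!}\int_{\mathbb R^2}(-s_x)^i\mathcal L^{(i)}(s_x)\,\mathrm dx,\qquad s_x=\frac{\beta_k\|x\|^\alpha}{P_k}.\tag{4}
$$

We also need the elementary integral

$$
C(\alpha)=\int_{\mathbb R^2}\frac{\mathrm du}{1+\|u\|^\alpha}=\frac{\pi^2\delta}{\sin\pi\delta}.\tag{5}
$$

**Theorem 2 (Coverage bound).** *In open or closed access, $\mathtt P_{\mathtt c}\le\mathbb E N=\sum_{k\in\mathcal B}\lambda_k\mathcal A_k$. Moreover,*

$$
\mathcal A_k=\frac{\pi}{C(\alpha)}\cdot\frac{(P_k/\beta_k)^{\delta}\,\mu_{\Delta_k}}{\sum_{j\in\mathcal K}\lambda_jP_j^{\delta}\,\mu_{\Psi_j}}.\tag{6}
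$$

*Proof.* All integrands below are nonnegative, so expectations and integrals may be exchanged.

*Count the covering BSs.* Clearly $\mathtt P_{\mathtt c}\le\mathbb EN$. By (3), $\mathbb EN=\sum_{k\in\mathcal B}\lambda_ka_k$, where

$$
a_k=\int_{\mathbb R^2}\mathbb P(h_k>s_xI)\,\mathrm dx\overset{(a)}{=}\pi\,(P_k/\beta_k)^\delta\,\mu_{\Delta_k}\,\mathbb E[I^{-\delta}].\tag{7}
$$

Here $(a)$ holds because $\{x:h_k>s_xI\}$ is a disk of area $\pi\big(P_kh_k/(\beta_kI)\big)^\delta$, and $h_k$ is independent of $I$.

*Add up the shares of power.* Since $p_x+I_x=I$ for every BS $x$,

$$
\begin{aligned}
1=\mathbb E\sum_x\frac{p_x}{p_x+I_x}
&\overset{(b)}{=}\sum_{j\in\mathcal K}\lambda_j\,\mathbb E\int_{\mathbb R^2}\frac{\mathrm dx}{1+I\|x\|^\alpha/(P_jg_j)}\\
&\overset{(c)}{=}C(\alpha)\,\mathbb E[I^{-\delta}]\sum_{j\in\mathcal K}\lambda_jP_j^\delta\mu_{\Psi_j}.
\end{aligned}\tag{8}
$$

Step $(b)$ is (3). Step $(c)$ uses the substitution $x=(P_jg_j/I)^{1/\alpha}u$ and the independence of $g_j$ and $I$. In particular, $\mathbb E[I^{-\delta}]$ is finite and positive. Dividing (7) by (8) cancels it and shows that $a_k$ is the right side of (6).

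*Match the notation of (4).* For $s>0$, the Gamma tail formula gives

$$
\mathbb P(h_k>sI)=\sum_{i=0}^{\Delta_k-1}\frac{\mathbb E[(sI)^ie^{-sI}]}{i!}=\sum_{i=0}^{\Delta_k-1}\frac{(-s)^i\mathcal L^{(i)}(s)}{i!}.
$$

Differentiation under the expectation is valid because $t^ie^{-st}$ is bounded for $t\ge0$ and $s$ bounded away from zero. Hence $a_k=\mathcal A_k$. ∎

The first two steps already prove the closed form bound. The third only shows that it equals the bound printed in [1].

**Corollary 1 (Full SDMA).** *If $\Psi_k=M_k$ for all $k$, then*

$$
\mathtt P_{\mathtt c}\le\pi\,\frac{\sum_{k\in\mathcal B}\lambda_kP_k^\delta\beta_k^{-\delta}}{\sum_{j\in\mathcal K}\lambda_jP_j^\delta\,C(\alpha,M_j)},\qquad C(\alpha,M)=C(\alpha)\frac{\mu_M}{\mu_1}.
$$

*Proof.* Put $\Delta_k=1$ in (6). ∎

This is Corollary 6 of [1], where $C(\alpha,M)$ is written as a sum of Beta functions. Appendix B checks that the two expressions agree.

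**Remark 3 (Other fading laws).** Equations (7) and (8) use only that the gains are positive with finite means. The closed form bound therefore holds for all such gains, with $\mathbb E[h_k^\delta]$ and $\mathbb E[g_j^\delta]$ in place of $\mu_{\Delta_k}$ and $\mu_{\Psi_j}$.

### B. Tightness of the Upper Bound

The only inequality in the proof is $\mathbb P(N\ge1)\le\mathbb EN$, so the gap is exactly $\sum_{n\ge1}\mathbb P(N>n)$. By Theorem 1, it cannot grow when the $\Delta_k$ decrease or the $\Psi_k$ increase.

The gap is zero if $h_x=g_x$ and all $\beta_k\ge1$. Two covering BSs $x$ and $y$ would then satisfy both $p_x>I_x\ge p_y$ and $p_y>I_y\ge p_x$, which is impossible. Thus (7) and (8) also prove the exact interference-limited SISO formula of [4].

### C. Area Spectral Efficiency

Suppose that all tiers have the same $\beta$, $M$ and $\Psi$. The ASE is then $\Psi\,\mathtt P_{\mathtt c}\log_2(1+\beta)\sum_k\lambda_k$. As in [1], replace $\mathtt P_{\mathtt c}$ by its upper bound, and denote the result by $\eta_M$ for full SDMA and $\eta_S$ for SISO. Since $\mu_{n+1}/\mu_n=(n+\delta)/n$,

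$$
\frac{\eta_M}{\eta_S}=\frac{M\mu_1}{\mu_M}=\prod_{n=1}^{M-1}\frac{n+1}{n+\delta}.
$$

Each factor lies strictly between $1$ and $(n+1)/n$, so $1<\eta_M/\eta_S<M$ for every $M\ge2$. By this measure, full SDMA is better at equal BS density, and SISO is better at equal antenna density. In [1], these conclusions are drawn from a large-$M$ approximation and numerical results.

## V. Conclusions

The ordering results of [1] hold realization by realization once both networks are built from the same exponential variables. The coverage bound is the mean number of covering BSs. This mean and the sum of the power shares are explicit multiples of the same moment $\mathbb E[I^{-\delta}]$. Since the shares sum to one, the bound follows in closed form without finding the law of the interference.

## Appendix A: Mixing the Conventions of Remark 1

Neither appendix is used in the proofs of Theorems 1 and 2. Here we show that SISO with $h_x=g_x$ can have higher coverage than SU-BF with independent gains.

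Let $\Phi_1$ be a homogeneous PPP and let $\Phi_2=\Phi_1+(\alpha^{-2},0)$. Take open access, unit powers and targets $1/2$. Let $x$ be the point of $\Phi_1$ nearest to the origin, let $r=\|x\|$, and let $x'$ be the translate of $x$. Keep $\Phi_1$ and all gains fixed, and let $\alpha\to\infty$. Then $(\|x'\|/r)^\alpha\to1$.

For large $\alpha$, every other $y\in\Phi_1$ and its translate have norm at least $(\|y\|+r)/2$. Let $w_y$ be the sum of their four gains. The total power of all these BSs, divided by $r^{-\alpha}$, is at most

$$
\sum_{y\in\Phi_1\setminus\{x\}}w_y\left(\frac{2r}{\|y\|+r}\right)^\alpha .
$$

This series is almost surely finite at $\alpha=3$ and its terms decrease to zero, so it tends to zero. Hence $\mathtt{SIR}(x)\to h_x/g_{x'}$ and $\mathtt{SIR}(x')\to h_{x'}/g_x$, while all other SIRs tend to zero uniformly.

If $h=g$, one of the two limits is at least $1$, so $\mathtt P_{\mathtt c}\to1$. For SU-BF with $M$ antennas and independent gains, $\mathbb P(h\le g/2)=\mathbb E[e^{-2h}]=3^{-M}$, so $\mathtt P_{\mathtt c}\to1-9^{-M}$. The ordering is therefore reversed for large $\alpha$.

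## Appendix B: Agreement with the Constants of [1]

The constant in [1, Lemma 4] is the left side below. Use $B(a,b)=\int_0^\infty t^{b-1}(1+t)^{-a-b}\,\mathrm dt$ and the binomial theorem, and let $g\sim\Gamma(M,1)$. Then

$$
\begin{aligned}
\pi\delta\sum_{m=1}^M\binom Mm B(M-m+\delta,\,m-\delta)
&=\pi\delta\int_0^\infty\frac{1-(1+t)^{-M}}{t^{1+\delta}}\,\mathrm dt\\
&=\pi\delta\,\mathbb E\int_0^\infty\frac{1-e^{-tg}}{t^{1+\delta}}\,\mathrm dt
=\pi\Gamma(1-\delta)\,\mu_M,
\end{aligned}
$$

where the last step is an integration by parts. By the reflection formula, $C(\alpha)=\pi\Gamma(1-\delta)\mu_1$. The constant is therefore $C(\alpha)\mu_M/\mu_1$, as in Corollary 1.

The explicit form of $\mathcal L$ in [1] also follows from (3). For $s>0$,

$$
-\mathcal L'(s)=\mathbb E\sum_xp_xe^{-sp_x}e^{-sI_x}
=\mathcal L(s)\,\delta s^{\delta-1}\,\pi\Gamma(1-\delta)\sum_{j\in\mathcal K}\lambda_jP_j^\delta\mu_{\Psi_j},
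$$

by the substitution $t=sP_jg_j\|x\|^{-\alpha}$. Since $\mathcal L(0+)=1$, integration gives $\mathcal L(s)=\exp\big(-s^\delta\sum_j\lambda_jP_j^\delta C(\alpha,\Psi_j)\big)$.
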